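# Short proofs of pinning and propagation for bistable fronts on periodic trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hupkes, Stehlík, Švígler and Yu recently proved three theorems on the sign of the speed of bistable fronts on periodic trees. We reprove all three, with the same thresholds and parameter regions, from the discrete maximum principle and the intermediate value theorem. Each proof compares a test sequence with a single snapshot of the front. No moving subsolution, parabolic comparison principle or tail asymptotics of the front is needed. We also evaluate the min–max constant in their large-diffusion threshold for every period.

## 1. Introduction

### Setting

Fix $p\ge1$ and positive $p$-periodic sequences $(k_i)$ and $(\omega_{i+1/2})$. A hat denotes the product over one period, so $\hat k=k_1\cdots k_p$. Put $A_i=k_i\omega_{i+1/2}$ and $B_i=\omega_{i-1/2}$. We study $\dot u=F(u)$ on $\mathbb Z$, where
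$$
F_i(u)=d(\Delta u)_i+g(u_i),\qquad (\Delta u)_i=A_i(u_{i+1}-u_i)+B_i(u_{i-1}-u_i).
$$
For integer $k_i$, this describes solutions that are constant on each layer of a periodically branching tree.

The parameters are $(a,d)\in\mathcal H=(0,1)\times(0,\infty)$. The function $g=g(\cdot\,;a)$ is $C^1$, vanishes at $0,a,1$, is negative on $(0,a)$ and positive on $(a,1)$, and has $g'(0),g'(1)<0$. These conditions follow from hypothesis (Hg) of [1].

A **front with speed $c$** is a family of nondecreasing functions $\Phi_i=\Phi_{i+p}$, with $\Phi_i(-\infty)=0$ and $\Phi_i(+\infty)=1$, whose *snapshots* $U^\xi_i=\Phi_i(i+\xi)$ satisfy
$$
F_i(U^\xi)=-c\,\Phi_i'(i+\xi)\qquad(i\in\mathbb Z,\ \xi\in\mathbb R).
$$
If $c\ne0$ the profiles are $C^1$. If $c=0$ the right side is read as zero.

We prove each theorem for **every** front. In particular, it applies to the front whose speed is called $c(a,d;\boldsymbol\omega,\mathbf k)$ in [1]. The existence and uniqueness theory behind that notation (see [2] and [1, Proposition 2.1]) is neither used nor reproved.

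### Previous results

Keener [3] proved pinning, meaning $c=0$, for small $d$ on $\mathbb Z$. Hupkes, Jukić, Stehlík and Švígler [4] extended this to homogeneous trees and showed that $c<0$ for large $d$ when $k>1$.

For periodic trees, the best results are the three main theorems of Hupkes, Stehlík, Švígler and Yu [1]. To my knowledge, that paper contains their only previous proofs.

### What is new

The main contribution is simpler proofs of these three theorems at full strength.

| Result | Proof in [1] | Proof here |
|---|---|---|
| **Theorem 1** = [1, Thm 2.5]: $c<0$ for large $d$ | A moving $C^1$ subsolution in three pieces, a case analysis using Jensen's inequality, and parabolic comparison (§§3.3, 9.1) | Take the maximum of one quotient |
| **Theorem 2** = [1, Thm 2.3]: pinning for general $g$ | Invariant sets for the flow (§§3.3, 4) | The same touching computation, on one snapshot |
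| **Theorem 3** = [1, Thm 2.4]: pinning for the cubic | The principal eigenvalue theory and exact front asymptotics of [2], ordering of decay rates, parabolic comparison, and compactness (§§3.3, 5–7) | One sliding lemma and a half-line maximum principle |

The test sequences, which determine the thresholds in the statements, are those of [1]. The simplification lies in how they are verified and compared with the front.

There are two by-products.

* The sign conclusions of Theorem 3 hold without the amplitude restriction $w<w_s^*$ of [1].
* The min–max problem in Theorem 1 reduces to the least eigenvalue of an explicit symmetric $p\times p$ matrix, and this gives an explicit bound on $c$ (Proposition 6). In [1, §9.2] the problem is reduced to a nonlinear system, solved only for $p\le2$ with unit weights.

Sliding is the method of Berestycki and Nirenberg [5]; see [6] for its use on periodic bistable lattices. Dividing by a positive supersolution is also classical [7]. We prove the forms we need. The boundary expansions and numerics in [1, §§8, 10] are separate from the three theorems and are not treated here.

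## 2. Three elementary facts

**Snapshots.** By definition, $0\le U_i^\xi\le U^\xi_{i+p}\le1$. The value $U_i^\xi$ is nondecreasing in $\xi$. It tends to $0$ as $i+\xi\to-\infty$ and to $1$ as $i+\xi\to+\infty$. It is continuous in $\xi$ if $c\neq0$. Finally,
$$
c\ge0\quad\Longrightarrow\quad F_i(U^\xi)\le0\ \text{ for all } i,\xi. \tag{S}
$$

**Touching.** Since $A_i,B_i>0$,
$$
u_i=z_i,\quad u_{i\pm1}\ge z_{i\pm1}\quad\Longrightarrow\quad F_i(u)\ge F_i(z), \tag{T}
$$
with equality only if $u_{i\pm1}=z_{i\pm1}$.

**Reflection.** The reflected system has
$$
\tilde A_i=B_{-i},\qquad \tilde B_i=A_{-i},\qquad \tilde g(u)=-g(1-u),\qquad \tilde a=1-a .
$$
Equivalently, $\tilde\omega_{i-1/2}=k_{-i}\omega_{-i+1/2}$ and $\tilde k_i=1/k_{-i-1}$, as in [1]. For $\tilde u_i=1-u_{-i}$ we have $\tilde F_i(\tilde u)=-F_{-i}(u)$. So a front with speed $c$ gives a front $1-\Phi_{-i}(-\xi)$ of the reflected system with speed $-c$. If $g$ is the cubic $u(1-u)(u-a)$, then $\tilde g$ is the cubic with parameter $1-a$.

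## 3. Propagation for large diffusion

Assume $\hat k>1$. Let $\Omega$ be the nonempty set of $p$-periodic sequences $m$ with $0<m_i<k_i$ and $\hat m>1$. Following [1], put
$$
\alpha_i(m)=\frac{\hat\omega}{p}\sum_{n=1}^{p}\frac1{\omega_{i+n-1/2}}\prod_{l=1}^{p-n}m_{i-l},
\qquad
\mu_i(m)=\frac{m_i\,\alpha_i(m)}{(\hat m-1)(k_i-m_i)},
$$
$$
\mu=\inf_{m\in\Omega}\max_i\mu_i(m),\qquad \nu=\max_{0\le u\le a}\frac{-g(u)}{1-u}.
$$

**Theorem 1.** *If $\hat k>1$ and $d>d^*:=p\mu\nu/\hat\omega$, then every front has $c<0$.*

*Proof.* Write $\lambda(m)=\hat\omega/(p\max_i\mu_i(m))$. Choose $m\in\Omega$ such that $\lambda=\lambda(m)$ satisfies $d\lambda>\nu$.

*Step 1: the meaning of the constants.* Take a positive sequence $M$ with $M_{i-1}=m_iM_i$, and set
$$
\chi_i=\sum_{j\ge i}\frac{M_j}{\omega_{j+1/2}}. \tag{1}
$$
The series converges because $\hat m>1$. Also $\chi_{i-p}=\hat m\chi_i$, so $\chi_i\to\infty$ as $i\to-\infty$. We have
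$$
-(\Delta\chi)_i=k_iM_i-M_{i-1}=(k_i-m_i)M_i
$$
and
$$
(\hat m-1)\chi_i=\chi_{i-p}-\chi_i=\sum_{n=1}^p\frac{M_{i-1-(p-n)}}{\omega_{i+n-1/2}}=\frac p{\hat\omega}\,\alpha_i(m)\,m_iM_i .
$$
Dividing these identities gives
$$
\frac{-(\Delta\chi)_i}{\chi_i}=\frac{\hat\omega}{p\,\mu_i(m)}\ge\lambda. \tag{2}
$$

*Step 2: touching.* Choose $\sigma\in(a,1)$ so close to $1$ that
$$
\nu_\sigma:=\max_{0\le u\le a}\frac{-g(u)}{\sigma-u}<d\lambda .
$$
Since $g\ge0$ on $[a,\sigma]$, we have $g(u)\ge-\nu_\sigma(\sigma-u)$ on all of $[0,\sigma]$.

Let $U$ be any snapshot. The quotient $(\sigma-U_i)/\chi_i$ is negative for large $i$. As $i\to-\infty$ it is eventually positive and tends to $0$. It therefore attains a positive maximum $K$ at some site $i$. Thus $U\ge\sigma-K\chi$, with equality at $i$. By (T) and (2),
$$
F_i(U)\ \ge\ d\lambda K\chi_i+g(U_i)\ \ge\ (d\lambda-\nu_\sigma)(\sigma-U_i)\ >\ 0. \tag{3}
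$$
By (S), $c<0$. ∎

In [1], the unboundedness of $\chi$ is the obstacle that leads to the piecewise construction. Here it is what makes the maximum exist.

## 4. Pinning for a general nonlinearity

Fix an integer $L\ge p$. Extend $x\in(a,1)^L$ by $x_0=0$ and $x_{L+1}=x_{L+1-p}$. Extend $y\in(0,a)^L$ by $y_0=y_p$ and $y_{L+1}=1$. For $s\in\mathbb Z$ and $1\le j\le L$, put
$$
E_{j,s}(x)=A_{s+j}(x_j-x_{j+1})+B_{s+j}(x_j-x_{j-1}),
$$
and define $E_{j,s}(y)$ by the same formula. With $\min\varnothing=\infty$, the thresholds of [1] are
$$
d^-(a)=\sup_{s,x}\ \min_{j:\,E_{j,s}(x)>0}\frac{g(x_j)}{E_{j,s}(x)},\qquad
d^+(a)=\sup_{s,y}\ \min_{j:\,E_{j,s}(y)<0}\frac{g(y_j)}{E_{j,s}(y)}.
$$
Let $\mathcal P^\pm=\{(a,d)\in\mathcal H:d<d^\pm(a)\}$ and $\mathcal P^0=\mathcal P^-\cap\mathcal P^+$.

**Theorem 2.** *The sets $\mathcal P^-,\mathcal P^+,\mathcal P^0$ are nonempty. Every front has $c\le0$ on $\mathcal P^-$, $c\ge0$ on $\mathcal P^+$, and $c=0$ on $\mathcal P^0$.*

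*Proof.* All the quotients are positive. Hence $d^\pm(a)>0$ and the sets are nonempty.

Let $d<d^-(a)$. There are $s,x$ with $g(x_j)-dE_{j,s}(x)>0$ for $1\le j\le L$. Suppose $c>0$. By the intermediate value theorem, some snapshot $U$ satisfies
$$
\min_{1\le j\le L}(U_{s+j}-x_j)=0 .
$$
At the two outer sites, $U_s\ge0=x_0$ and $U_{s+L+1}\ge U_{s+L+1-p}\ge x_{L+1}$. At a minimizing $j$, (T) gives
$$
F_{s+j}(U)\ge g(x_j)-dE_{j,s}(x)>0,
$$
contradicting (S). So $c\le0$.

The substitution $x_j=1-y_{L+1-j}$, $\tilde s=-s-L-1$ gives $\tilde E_{j,\tilde s}(x)=-E_{L+1-j,s}(y)$ and $\tilde g(x_j)=-g(y_{L+1-j})$. Thus $d^+$ is the threshold $d^-$ of the reflected system, and $c\ge0$ on $\mathcal P^+$. ∎

## 5. Pinning for the cubic

### 5.1 Statement

Let $g(u)=u(1-u)(u-a)$ and $b=1-a$. Fix a phase $s\in\{1,\dots,p\}$. Products of sequences are taken pointwise. The regions of [1] are defined through three sequences:

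* $\mathcal L$ solves $d\Delta\mathcal L=a\mathcal L$, tends to $0$ at $-\infty$, and has $\mathcal L_s=1$.
* $\mathcal R$ solves $d\Delta\mathcal R=b\mathcal R$, tends to $0$ at $+\infty$, and has $\mathcal R_{s+1}=1$.
* $C$ is $p$-periodic and solves $(d\Delta-b)(C\mathcal R^2)=(1+b)\mathcal R^2$.

With $r_i=\mathcal R_{i+1}/\mathcal R_i$, the last equation takes the form used in [1, §5.3]:
$$
dA_ir_i^2\,C_{i+1}+\frac{dB_i}{r_{i-1}^{2}}\,C_{i-1}-(dA_i+dB_i+b)\,C_i=1+b. \tag{4}
$$
Lemma 5 below shows that these sequences exist and are unique.

For $0<v<1$ and $w>0$, put $q=w\mathcal R$ and
$$
z_i=\begin{cases}v\mathcal L_i,& i\le s,\\ 1-q_i+C_iq_i^2,& i\ge s+1.\end{cases} \tag{5}
$$
The pair $(v,w)$ is *admissible* if
$$
F_s(z)\ge0,\qquad F_{s+1}(z)\ge0, \tag{6}
$$
and
$$
w<w_s^*:=\min_{1\le j\le p}\frac{2}{\mathcal R_{s+j}\bigl(1+\sqrt{\max(0,1-4C_{s+j})}\bigr)} .
$$
In [1], (6) is written as $h_s(v)\le\theta_s(w)$ and $V_s(w)\le v$. Those polynomials are defined so that $F_s(z)=\theta_s(w)-h_s(v)$ and $F_{s+1}(z)=d\omega_{s+1/2}(v-V_s(w))$, so the conditions are the same.

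Let $\mathcal D^-$ be the set of $(a,d)\in\mathcal H$ for which some phase has an admissible pair. Let $\mathcal D^+$ be the set of $(a,d)$ such that $(1-a,d)$ belongs to the set $\mathcal D^-$ of the reflected system. Put $\mathcal D^0=\mathcal D^-\cap\mathcal D^+$.

**Theorem 3.** *For the cubic nonlinearity:*

1. *$\mathcal D^-$ and $\mathcal D^+$ are nonempty.*
2. *Every front has $c\le0$ on $\mathcal D^-$ and $c\ge0$ on $\mathcal D^+$.*
3. *$\mathcal D^0$ is nonempty, and every front has $c=0$ there.*
4. *If $(a,d)\in\overline{\mathcal D^-}\cap\mathcal H$ and $0<a'<a$, every front at $(a',d)$ has $c\le0$. If $(a,d)\in\overline{\mathcal D^+}\cap\mathcal H$ and $a<a'<1$, every front at $(a',d)$ has $c\ge0$.*

### 5.2 A sliding lemma

Call $z:\mathbb Z\to[0,1)$ a **barrier** if $z_i\to0$ as $i\to-\infty$, $F(z)\ge0$, and $F(z)\not\equiv0$. The next lemma holds for every $g$ as in Section 1 and involves no decay rates.

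**Lemma 4.** *If a barrier exists, then every front has $c\le0$.*

*Proof.* Suppose $c>0$. Choose $\delta>0$ such that $g$ is strictly decreasing on $[0,\delta]$ and on $[1-\delta,1]$. Since $z\not\equiv0$, there are $n$ and $\xi_0$ with $U_n^{\xi_0}<z_n$. Choose a finite interval $I\ni n$ such that
$$
z_i<\delta\ \text{ to the left of } I,\qquad U_i^{\xi_0}>1-\delta\ \text{ to the right of } I .
$$
The continuous function $\xi\mapsto\min_{i\in I}(U^\xi_i-z_i)$ is negative at $\xi_0$ and positive for large $\xi$. It vanishes at some $\xi>\xi_0$. Put $U=U^\xi$ and $e=U-z$.

We claim that $e\ge0$ everywhere. Since $e_i\ge-z_i$ and $e_i\ge U_i-1$, we have $\liminf_{|i|\to\infty}e_i\ge0$. If the claim fails, $e$ therefore has a negative global minimum, at a site $i\notin I$. There, either
$$
0\le U_i<z_i<\delta\qquad\text{or}\qquad 1-\delta<U_i<z_i<1 .
$$
In both cases $g(U_i)>g(z_i)$. Also $(\Delta e)_i\ge0$, so $F_i(U)>F_i(z)\ge0$. This contradicts (S) and proves the claim.

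At any zero $i$ of $e$, (S) and (T) now give $0\ge F_i(U)\ge F_i(z)\ge0$. Equality in (T) forces $e_{i\pm1}=0$. Since $e$ has a zero in $I$, it vanishes identically. Then $F(z)=F(U)\le0$, contrary to the definition of a barrier. ∎

### 5.3 The tails

**Lemma 5.** *The sequences $\mathcal L,\mathcal R,C$ exist, are unique, and are positive. Moreover, $\mathcal L$ is increasing, $\mathcal R$ is decreasing, and $C\mathcal R$ is nonincreasing. For fixed $a$, we have $\max_iC_i\to0$ as $d\to0$.*

*Proof.* We use the following maximum principle:
$$
G_n=0,\quad \lim_{i\to\infty}G_i=0,\quad (d\Delta-b)G\ge0\quad\Longrightarrow\quad G_i\le0\ \text{ for } i\ge n. \tag{7}
$$
It holds because a positive maximum of $G$ on $i\ge n$ would have $d(\Delta G)_i\le0<bG_i$.

*The linear tails.* In terms of ratios, the equation for $\mathcal R$ is
$$
r_{i-1}=T_i(r_i),\qquad T_i(r)=\frac{dB_i}{b+dB_i+dA_i(1-r)} .
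$$
Each $T_i$ maps $[0,1]$ continuously into $(0,1)$, so $T_1\circ\dots\circ T_p$ has a fixed point. This gives periodic ratios $r_i\in(0,1)$ with $r_{i-1}\le dB_i/b$. They define a positive decreasing solution $\mathcal R$ tending to $0$.

If $\mathcal R'$ is another solution tending to $0$, apply (7) to $\pm(\mathcal R'-\mathcal R'_n\mathcal R/\mathcal R_n)$ for each $n$. This shows that $\mathcal R'/\mathcal R$ is constant. Reflection gives the assertions about $\mathcal L$.

*The correction.* The left side of (4) is the linear map
$$
\Lambda C=\mathcal R^{-2}(d\Delta-b)(C\mathcal R^2)
$$
on the $p$-dimensional space of periodic sequences. Suppose $\Lambda C\ge0$, and apply (7) to
$$
G=(C\mathcal R-C_n\mathcal R_n)\,\mathcal R
$$
for each $n$. This shows that $C\mathcal R$ is nonincreasing. It tends to $0$, so $C\ge0$.

If $\Lambda C=0$, this applies to both $C$ and $-C$, so $C=0$. Hence $\Lambda$ is invertible and (4) has a unique periodic solution. For that solution, $C\mathcal R$ is nonincreasing and nonnegative. A zero of $C$ would thus force $C\equiv0$, which (4) excludes.

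*Small $d$.* Take $i$ with $C_{i-1}=\max C$. By (4) and $r_{i-1}\le dB_i/b$,
$$
\Bigl(\frac{b^2}{dB_i}-dA_i-dB_i-b\Bigr)\max C\le1+b .
$$
The bracket tends to $\infty$ as $d\to0$, uniformly in $i$. ∎

In particular $w_s^*>1$, because $C>0$ and $\mathcal R_{s+j}\le1$ for $j\ge1$. We use nothing else about $w_s^*$.

### 5.4 Proof of Theorem 3

*Step 1: the inequalities (6) give a barrier.* Let $0<v<1$ and $w>0$ satisfy (6). Put $\eta=Cq$. This sequence is positive and nonincreasing, and $z_i-1=q_i(\eta_i-1)$ for $i>s$.

Suppose $\eta_{s+1}\ge1$. Then $z_{s+1}\ge1>z_s$ and $g(z_{s+1})\le0$. Also $z_{s+2}\le z_{s+1}$, because $q$ and $\eta$ are nonincreasing. Hence $F_{s+1}(z)<0$, contrary to (6).

So $\eta_i<1$ for all $i>s$, and $y=q-Cq^2$ satisfies $0<y_i<q_i$ there. For $i\le s$ we have $0<z_i\le v$. Thus $z<1$ everywhere.

For $i\le s-1$,
$$
F_i(z)=az_i+g(z_i)=z_i^2(1+a-z_i)>0 .
$$
On the right, $z=1-y$. The definitions of $\mathcal R$ and $C$ give $d\Delta y=by-(1+b)q^2$, while $g(1-y)=by-(1+b)y^2+y^3$. So for $i\ge s+2$,
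$$
F_i(z)=(1+b)(q_i^2-y_i^2)+y_i^3>0 .
$$
Together with (6), this proves $F(z)\ge0$.

Let $z^+=\max(z,0)$. By (T), $F_i(z^+)\ge F_i(z)$ where $z_i\ge0$, and $F_i(z^+)\ge F_i(0)=0$ elsewhere. In particular $F_{s-1}(z^+)>0$. So $z^+$ is a barrier. Lemma 4 and reflection prove part 2, and hence $c=0$ on $\mathcal D^0$.

*Step 2: nonemptiness.* Fix $a$, $s$ and $v\in(a,1)$, and take $w=1-v<w_s^*$. Let $d\to0$. We have $z_s=v$, and by Lemma 5, $z_{s+1}\to v$ while $z_{s-1}$ and $z_{s+2}$ stay bounded. Both residuals in (6) therefore tend to $g(v)>0$. Thus $(a,d)\in\mathcal D^-$ for all small $d$.

The same argument for the reflected system gives $(a,d)\in\mathcal D^+$ for all small $d$. This completes parts 1 and 3.

*Step 3: the closure.* Let $(a_n,d_n)\in\mathcal D^-$ converge to $(a,d)\in\mathcal H$, and let $0<a'<a$. Uniformly for $u\in[0,1]$,
$$
\frac{u-a'}{d}-\frac{u-a_n}{d_n}\ \longrightarrow\ \frac{a-a'}{d}>0 .
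$$
For large $n$, multiplying by $u(1-u)$ gives $g(u;a')/d\ge g(u;a_n)/d_n$ on $[0,1]$. Since $F(z)/d=\Delta z+g(z)/d$, a barrier at $(a_n,d_n)$ is also a barrier at $(a',d)$. Step 1, Lemma 4 and reflection prove part 4. ∎

## 6. Supplement: the large-diffusion threshold as an eigenvalue

This section is not needed for Theorems 1–3. Put $\gamma_i=\sqrt{k_i}\,\omega_{i+1/2}=\sqrt{A_iB_{i+1}}$. Let $\lambda_0$ be the least eigenvalue of the symmetric operator
$$
(J\psi)_i=(A_i+B_i)\psi_i-\gamma_i\psi_{i+1}-\gamma_{i-1}\psi_{i-1}
$$
on $p$-periodic sequences.

**Proposition 6.** *Let $\hat k>1$. Then $\lambda_0>0$, the infimum defining $\mu$ is attained, and*
$$
d^*=\frac{\nu}{\lambda_0}.
$$
*For $d>d^*$, every front satisfies*
$$
c\le-\frac{2p}{\log\hat k}\,(d\lambda_0-\nu).
$$

*Proof.* By the Perron–Frobenius theorem, $\lambda_0$ has a positive eigenvector $\psi$. Normalize it by $\sum_{i=1}^p\psi_i^2=1$. Then
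$$
\lambda_0=\sum_{i=1}^p\omega_{i+1/2}\bigl(\psi_{i+1}-\sqrt{k_i}\,\psi_i\bigr)^2>0,
$$
since the terms cannot all vanish when $\hat k>1$. To identify $d^*$, we show that $\max_{m\in\Omega}\lambda(m)=\lambda_0$.

*Upper bound (Barta's classical argument).* For $m\in\Omega$, the ratios $\rho_i=\chi_{i+1}/\chi_i$ are periodic, and (2) reads
$$
\lambda(m)\le A_i+B_i-A_i\rho_i-B_i/\rho_{i-1}.
$$
Multiply by $\psi_i^2$ and sum over a period. Since $A_i\rho_i\psi_i^2+B_{i+1}\psi_{i+1}^2/\rho_i\ge2\gamma_i\psi_i\psi_{i+1}$, we obtain $\lambda(m)\le\lambda_0$.

*Equality.* Define $\pi_0=1$, $\pi_{i+1}=k_i\pi_i$, and $\phi=\psi/\sqrt\pi$. Then $-\Delta\phi=\lambda_0\phi$ and $\phi_{i+p}=\hat k^{-1/2}\phi_i$. The sequence $M_i=\omega_{i+1/2}(\phi_i-\phi_{i+1})$ satisfies
$$
k_iM_i-M_{i-1}=\lambda_0\phi_i>0 .
$$
So $\pi_{i+1}M_i$ is strictly increasing. A shift by one period multiplies it by $\hat k^{1/2}>1$, so it is positive. Hence $m_i=M_{i-1}/M_i$ defines an element of $\Omega$ with $\hat m=\hat k^{1/2}$. The series (1) telescopes to $\phi$, and (2) gives $\lambda(m)=\lambda_0$.

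*Speed.* Use this $m$ in the proof of Theorem 1, and put $\kappa=\log\hat k/(2p)$. Then $\chi_ie^{\kappa i}$ is periodic. The function
$$
(i,\xi)\longmapsto e^{\kappa\xi}\,\frac{\sigma-U_i^\xi}{\chi_i}
$$
therefore depends only on $i\bmod p$ and $i+\xi$. It is $C^1$ in $\xi$, since $c<0$. It is negative for large $i+\xi$ and tends to $0$ from above as $i+\xi\to-\infty$. So it attains a positive maximum.

At that point (3) holds for $U=U^\xi$, and differentiation in $\xi$ gives $\Phi_i'(i+\xi)=\kappa(\sigma-U_i^\xi)$. Therefore $-c\kappa\ge d\lambda_0-\nu_\sigma$. Let $\sigma\uparrow1$. ∎

For $\omega\equiv1$, the number $1/\lambda_0$ is the diffusion rate at which Hoffman and Holzer [8, §2.2] found that the linear Fisher–KPP spreading speed on the periodic tree vanishes. Proposition 6 shows that the bistable threshold of [1] is exactly $\nu$ times that rate.
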